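# The pointwise behavior of Riemann's function with an arbitrary linear phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Hölder exponent of $t\mapsto\sum_{n\ne0}n^{-2}e^{\pi in^2t+2\pi inx}$ at every $t$, for every real $x$. The case $x=0$ is the theorem of Jaffard reproved by Broucke and Vindas. We deduce the exponent from a two-sided estimate for the oscillation at every scale. For every irrational $x$ we find all exponents that occur, and the spectrum of singularities up to $3/4$. For almost every $x$ we find the whole spectrum. This solves a problem of Banica, Eceizabarrena, Nahmod and Vega, and shows that the spectrum differs from the one they expected.

## 1. Introduction

For $x\in\mathbb R$ and $\operatorname{Im}z\ge0$ put
$$F(z)=F_x(z)=z+\sum_{n\ne0}\frac{e^{\pi in^2z+2\pi inx}}{\pi in^2}.$$
Then $\operatorname{Re}F_0(t)=t+\frac2\pi\sum_{n\geq1} n^{-2}\sin\pi n^2t$ is essentially Riemann's function. The Hölder exponent $\alpha_x(t)$ is the supremum of those $\gamma$ for which $F(t+s)=P(s)+O(|s|^\gamma)$ as $s\to0$ in $\mathbb R$, for some polynomial $P$. The spectrum of singularities is $d_x(\alpha)=\dim_H\{t:\alpha_x(t)=\alpha\}$, with $\dim_H\emptyset=-\infty$.

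### Previous results

Building on Duistermaat [D], Jaffard [J] proved that $\alpha_0(t)=\frac12+\frac1{2\tau}$ for irrational $t$. Here $\tau$ is the exponent of approximation of $t$ by reduced fractions $p/q$ with $pq$ even. He deduced that $d_0(\alpha)=4\alpha-2$ on $[\frac12,\frac34]$. The formula for $\alpha_0$, including real and imaginary parts, is the main theorem of Broucke and Vindas [BrV]. Pastor [P] extended it to fractional integrals of modular forms, a class which does not contain $F_x$ for irrational $x$.

Oskolkov and Chakhkiev [OC] studied differentiability of $F_x$ at rational $t$, and found the exponent $3/4$ for almost every pair $(x,t)$.

For fixed $x\neq0$, the strongest results I know are those of Banica, Eceizabarrena, Nahmod and Vega [BENV], where $F_x$ describes trajectories of polygonal vortex filaments. They prove that $d_x=d_0$ for rational $x$. For irrational $x$, any $\eta>0$, and $\mu\geq2$ in a range depending on $x$, they prove
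$$\frac1\mu\le\dim_H\Big\{t:\frac12+\frac1{4\mu}-\eta\le\alpha_x(t)\le\frac12+\frac1{2\mu}\Big\}\le\frac2\mu .$$
They leave open the determination of $\alpha_x(t)$ (Remark 1.2(b)) and of $d_x$ for irrational $x$. They expect that $d_x(\alpha)=4\alpha-2$ on $[\frac58,\frac34]$ for all $x$ (Remark 1.4(e)).

### New results

Let $\|\cdot\|$ denote distance to $\mathbb Z$. Define a homomorphism $\chi:\mathbb Z^2\to\mathbb R/\mathbb Z$ by $\chi(p,q)=qx+(p+q)/2$. For primitive $v=(p,q)$ put
$$\varepsilon(v)=\|\chi(v)\|,\qquad \delta(v)=\tfrac12-\varepsilon(v)=\|qx+pq/2\|.$$
For irrational $t$ with convergents $p_n/q_n$, write $v_n=(p_n,q_n)$, $v_{-1}=(1,0)$, $\varepsilon_n=\varepsilon(v_n)$ and $\delta_n=\delta(v_n)$. Let
$$\Omega(t,h)=\sup_{-h\le s\le h}|F(t+s)-F(t)|.$$

**Theorem 1.** Let $x\in\mathbb R$, let $t$ be irrational, and let $q_{n+1}^{-2}\le h\le q_n^{-2}$ with $n\geq0$. Put $Y=\min\big((q_n^2h)^{-1},q_{n+1}^2h\big)$. Let $n'=n-1$ if $h\ge(q_nq_{n+1})^{-1}$, and $n'=n+1$ otherwise. Then, with absolute constants,
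$$\Omega(t,h)\asymp h^{3/4}\,\frac{Y^{1/4}}{1+\delta_n^2Y}\,\min(1,\varepsilon_nY+\varepsilon_{n'}).$$

With the convention $1/0=\infty$, define
$$\tau=2+\limsup_{n\to\infty}\frac{\log\min(q_{n+1}/q_n,\delta_n^{-2})}{\log q_n},\qquad \kappa=\liminf_{n\to\infty}\frac{\log(1/\varepsilon_n)}{\log q_{n+1}}.$$

**Theorem 2.** Let $x\in\mathbb R$. For irrational $t$ we have $0\le\kappa\le1$ and
$$\alpha_x(t)=\begin{cases}\frac12+\frac1{2\tau},&\kappa=0,\\[2pt] \frac3{4-2\kappa},&0<\kappa\le\frac12,\\[2pt] \frac34+\frac\kappa2,&\frac12\le\kappa\le1.\end{cases}$$
At a reduced fraction $p/q$ the exponent is $\frac12$ if $\delta(p,q)=0$, and $\frac32$ otherwise. For every complex $\omega\ne0$, the function $\operatorname{Re}(\omega F_x)$ has the same exponents.

For $x=0$ we always have $\kappa=0$, and $\tau$ is Jaffard's exponent. Thus Theorem 2 contains the main theorem of [BrV].

**Theorem 3.** Let $x$ be irrational, with irrationality exponent $\sigma\in[2,\infty]$.

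(a) The set of values of $\alpha_x$ is $[\frac12+\frac1{4\sigma},\frac54-\frac1{2\sigma}]\cup\{\frac54,\frac32\}$. The exponent is $\frac54$ at every point of
$$T_x=\{(x+k)/l:\ k,l\in\tfrac12+\mathbb Z\}.$$

(b) For $\frac12+\frac1{4\sigma}\le\alpha\le\frac34$,
$$d_x(\alpha)=\max\Big(6\alpha-\frac72,\ 4\alpha-2-\frac1{2\sigma}\Big).$$

**Theorem 4.** Let $\Delta(u)=\dfrac{(1-\sqrt u)^2}{2(1-\sqrt u+u)}$. For almost every $x$, and all $\alpha$,
$$d_x(\alpha)=\begin{cases}6\alpha-\frac72,&\frac58\le\alpha\le\frac34,\\[2pt] \Delta\big(\frac{4\alpha-3}{3-2\alpha}\big),&\frac34<\alpha\le1,\\[2pt] 0,&\alpha\in\{\frac54,\frac32\},\\ -\infty,&\text{otherwise.}\end{cases}$$

So the expectation in [BENV] holds for an irrational $x$ exactly when $x$ is a Liouville number. For $2<\sigma<\infty$ the increasing part of the spectrum is not concave, and hence is not given by the Frisch–Parisi formalism. Unlike Riemann's function, $F_x$ is differentiable at a dense set of irrational points whenever $x$ is irrational. The dimensions above $3/4$ are determined here for almost every $x$, not for every $x$.

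### Tools

Besides textbook facts, we use two results.

**(AO)** (Arkhipov–Oskolkov [AO].) The sums $\sum_{1\le|m|\le M}e^{iP(m)}/m$ are bounded uniformly in $M$ and in real polynomials $P$ of degree at most 2.

**(DS)** (Koukoulopoulos–Maynard [KM] combined with Beresnevich–Velani [BeV].) Let $0<s\le1$, $0\le\psi(q)\to0$ and $\sum\varphi(q)\psi(q)^s=\infty$, where $\varphi$ is Euler's function. Then the set of $t\in[0,1]$ with $|t-p/q|<\psi(q)$ for infinitely many reduced $p/q$ has Hausdorff $s$-measure $\mathcal H^s([0,1])$.

The use of (DS) in this problem comes from [BENV]. Integrating the theta transformation by parts follows [D], and the rectangular contour in Section 4 follows [BrV]. The chains of Section 3 are modelled on the sequences of slits in [C, CHM].

## 2. The oscillation

All constants in this section are absolute.

### The theta transformation

For $\operatorname{Im}w>0$ and real $a,b$, put
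$$\Theta(w;a,b)=\sum_{m\in\mathbb Z}(-1)^me^{\pi i(\nu+a)^2w-2\pi i\nu b},\qquad \nu=m+\tfrac12 .$$
Write $\doteq$ for equality up to a constant factor of modulus one. In this sense $\Theta$ is 1-periodic in $a$ and $b$. Direct substitution and Poisson summation give, respectively,
$$\Theta(w;a,b)\doteq\Theta(w+1;a,b+a),\qquad \Theta(w;a,b)\doteq w^{-1/2}\Theta(-1/w;b,-a).$$

For $v=(p,q)$ write $v(z)=qz-p$. If $v'=(p',q')$ and $qp'-pq'=1$, then
$$F'(z)\doteq v(z)^{-1/2}\,\Theta\big(w;\chi(v),\chi(v')\big),\qquad w=v'(z)/v(z).\tag{1}$$
Indeed, (1) is immediate for $v=(-1,0)$, $v'=(0,1)$. The two rules show that it is preserved by the moves $(v,v')\mapsto(v,v'\pm v)$ and $(v,v')\mapsto(v',-v)$, which generate all such bases. Note that $dw/dz=v(z)^{-2}$ and $\operatorname{Im}w=\operatorname{Im}z/|v(z)|^2$.

With $\zeta=aw-b$, Jacobi's triple product reads
$$\Theta\doteq2e^{\pi i(a^2+1/4)w}\sin\pi\zeta\prod_{n\ge1}(1-e^{2\pi inw})(1-e^{2\pi i(nw+\zeta)})(1-e^{2\pi i(nw-\zeta)}).$$
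Hence, for $|a|\le\frac12$ and $\operatorname{Im}w\ge1/256$,
$$|\Theta|\asymp e^{-\pi(a^2+1/4)\operatorname{Im}w}|\sin\pi\zeta|\ \ge\ e^{-\pi(1/2-|a|)^2\operatorname{Im}w}\,\|a\operatorname{Re}w-b\|.\tag{2}$$

**Proposition 5.** Let $t\in\mathbb R$, $h>0$, and let $v=(p,q)$, $v'$ be a basis of $\mathbb Z^2$ with $q\ge1$. Put $\lambda=|v(t+ih)|$ and $Y=h/\lambda^2$. If $Y\ge\frac14$ and $\lambda|v'(t+ih)|\le4h$, then
$$\Omega(t,h)\asymp K:=\lambda^{3/2}\min\big(Y,\delta(v)^{-2}\big)\min\big(1,\varepsilon(v)Y+\varepsilon(v')\big).$$

*Proof.* Changing the sign of $v'$ if necessary, we may use (1). Represent $\chi(v),\chi(v')$ by $a,b\in[-\frac12,\frac12]$, and write $\delta=\frac12-|a|$. The numbers $a,b$ are not both zero, because $\chi(1,0)=\frac12$.

Let $U$ be the upper half-disc with centre $t$ and radius $h$. On $U$, and along any segment in $U$,
$$|v(z)|\le2\lambda,\qquad|v'(z)|\le8\lambda Y,\qquad qh\le\lambda,\qquad\int|v(z)|^{-1/2}|dz|\ll h\lambda^{-1/2}=\lambda^{3/2}Y.\tag{3}$$
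For the last bound, if $|qt-p|\ge2qh$ then $|v(z)|\gg\lambda$. Otherwise $\lambda\asymp qh$, and the integral is $O(\sqrt{h/q})$.

*Upper bound.* We prove that $|F(z)-F(t)|\ll K$ throughout $U$. By continuity it suffices to integrate (1) along interior segments. For holomorphic $G$,
$$\int v^{-1/2}G'(w)\,dz=\big[v^{3/2}G(w)\big]-\frac{3q}2\int v^{1/2}G(w)\,dz.\tag{4}$$
By (3), this is $O(\lambda^{3/2}\sup|G|)$.

Suppose $|a|\ge\frac14$, so that $K\asymp\lambda^{3/2}\min(Y,\delta^{-2})$. One term of $\Theta$ has $|\nu+a|=\delta$. Its contribution is $O(\lambda^{3/2}Y)$ by (3), and $O(\lambda^{3/2}\delta^{-2})$ by (4). The sum of the other terms has a bounded primitive, so it contributes $O(\lambda^{3/2})$.

Suppose $|a|<\frac14$, so that $K\asymp\lambda^{3/2}\min(1,|a|Y+|b|)$. The termwise primitive $G$ of $\Theta$ is bounded on the closed half-plane, which gives the bound $O(\lambda^{3/2})$. For real $w$,
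$$\pi iG(w)=e^{\pi ia^2w}g(aw-b)+O(|a|),\qquad g(\zeta)=\sum_m(-1)^m\nu^{-2}e^{\pi i\nu^2w+2\pi i\nu\zeta}.$$
The symmetry $m\mapsto-1-m$ gives $g(0)=0$. Since $1/\nu=1/m+O(m^{-2})$ for $m\neq0$, (AO) shows that the symmetric partial sums of $g$ have uniformly bounded derivatives on $\mathbb R$. Thus $|g(\zeta)|\ll|\zeta|$ for real $\zeta$, and
$$|G(w)|\ll|b|+|a|(1+|w|)$$
for real $w$. The maximum principle for the bounded function $G(w)/(|b|+|a|(1-iw))$ extends this to the upper half-plane. Inserting it in (4), and using $w=v'(z)/v(z)$ and (3), gives the bound $O(\lambda^{3/2}(|a|Y+|b|))$.

*Lower bound.* Let $J$ be one of the intervals $t\pm[h/4,h/2]$, chosen on the side of $t$ away from $p/q$. On the upper half-disc with diameter $J$ we have $|v(z)|\ge\lambda/4$ and $|w|\le32Y$. Its image under $w$ is a half-disc of diameter at least $Y/16$. This image contains a horizontal segment of length $Y/32$ at height $Y_1=\min(Y,\delta^{-2})/64$.

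Some point $w_1$ of this segment satisfies
$$\|a\operatorname{Re}w_1-b\|\gg\min(1,|a|Y+|b|).$$
Indeed, if $64|a|Y\le|b|$ then every point does. Otherwise $a\operatorname{Re}w$ sweeps out an interval of length $\gg|a|Y+|b|$. At the preimage $z_1$ of $w_1$, (1) and (2) give
$$\operatorname{Im}z_1\,|F'(z_1)|=|v(z_1)|^{3/2}\,Y_1\,|\Theta(w_1;a,b)|\gg K.$$

On the other hand, $|F-F(t)|$ is at most $CK$ on $U$, and at most $\Omega=\Omega(t,h)$ on its diameter. By the two-constants theorem, it is at most $CK(\Omega/CK)^c$ on the concentric half-disc of radius $3h/4$, with $c>0$ absolute. That half-disc contains the disc of radius $\operatorname{Im}z_1$ about $z_1$. Cauchy's estimate now gives $K\ll K(\Omega/K)^c$, so $\Omega\gg K$. ∎

**Proof of Theorem 1.** Take $v=v_n$ and $v'=v_{n'}$. Since $1/(2q_{n+1})\le|q_nt-p_n|\le1/q_{n+1}$, we have $\lambda\asymp\max(q_nh,1/q_{n+1})$ and $\lambda\le2\sqrt h$. If $n'=n-1$, then $\lambda\le2q_nh$ and $|v'(t+ih)|\le2/q_n$. If $n'=n+1$, then $\lambda\le2/q_{n+1}$ and $|v'(t+ih)|\le2q_{n+1}h$. So Proposition 5 applies, and $h/\lambda^2$ is comparable to the $Y$ of the theorem. ∎

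**Remark.** For $x=0$, Theorem 1 gives $\Omega\asymp h^{3/4}Y^{1/4}$ if $p_nq_n$ is even, and $\Omega\asymp h^{3/4}Y^{-3/4}$ otherwise. Apply (DS) with $s=1$ and $\psi(q)=1/(q^2\log q)$ supported on even $q$. It follows that $\limsup_{h\to0}\Omega/h^{3/4}=\infty$ for almost every $t$. By Vitali's covering lemma, $F_0(t)-t$ has infinite $4/3$-variation on a period, contrary to a conjecture in [L].

## 3. Chains

From now on, constants may depend on fixed parameters such as $x$ and $t$.

The real linear forms which reduce to $\chi$ modulo 1 on $\mathbb Z^2$ are
$$\Lambda(p,q)=q(x+k)-pl,\qquad(k,l)\in(\tfrac12+\mathbb Z)^2 .$$
We call them *lifts*. They satisfy
$$q'\Lambda(p,q)-q\Lambda(p',q')=l(qp'-pq').\tag{5}$$

Fix an irrational $t$. Let $e_n\in(-\frac12,\frac12]$ represent $\chi(v_n)$, and let $\Lambda^{(n)}$ be the lift with values $e_{n-1},e_n$ at $v_{n-1},v_n$. Applying (5) to $\Lambda^{(n+1)}$ gives $q_{n+1}\varepsilon_n+q_n\varepsilon_{n+1}\ge\frac12$. Hence $\kappa\le1$.

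A *chain* is a finite or infinite sequence $W_1,V_1,W_2,V_2,\dots$, where $W_j=(k_j,l_j)\in(\frac12+\mathbb Z)^2$, each $V_j=(P_j,Q_j)\in\mathbb Z^2$ is primitive, and
$$2|l_j|\le Q_j<Q_{j+1},\qquad W_{j+1}=W_j+c_jV_j,\quad c_j\in\mathbb Z\setminus\{0\}.$$
This definition does not involve $x$. It implies $|l_{j+1}|\asymp|c_j|Q_j$ and $|l_{j+1}|\ge|c_j|Q_j/2\ge|l_j|$. Let $\Lambda_j$ be the lift with coefficients $W_j$, and put
$$f_j=|\Lambda_j(V_j)|=|\Lambda_{j+1}(V_j)|,\qquad t_j=(x+k_j)/l_j .$$
Then
$$\Big|t_j-\frac{P_j}{Q_j}\Big|=\frac{f_j}{Q_j|l_j|},\qquad\Big|t_{j+1}-\frac{P_j}{Q_j}\Big|=\frac{f_j}{Q_j|l_{j+1}|}.\tag{6}$$

**Lemma 6.** Suppose an infinite chain satisfies $V_j=v_{n_j}$ and $f_j=\varepsilon_{n_j}$ for all large $j$. Then $\kappa=\min(1,\kappa^*)$, where $\kappa^*=\liminf_j\log(1/f_j)/\log q_{n_j+1}$.

*Proof.* Only $\kappa\geq\min(1,\kappa^*)$ needs proof. For $m<n$ we have $v_n=Av_{m+1}+A'v_m$ with $0\le A'\le A$. Thus $|\det(v_m,v_n)|=A\asymp q_n/q_{m+1}$. For $m=n_j<n<m'=n_{j+1}$, Cramer's rule therefore gives
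$$\varepsilon_n\le|\Lambda_{j+1}(v_n)|\ll f_j\frac{q_{m+1}}{q_{n+1}}+f_{j+1}\frac{q_n}{q_{m'}}.$$
So $\varepsilon_nq_{n+1}^s\ll f_jq_{m+1}^s+f_{j+1}q_{m'+1}^s$ for $0\le s\le1$. The right side is bounded when $s<\kappa^*$. ∎

**Lemma 7.** Let $t$ be irrational. If $t\in T_x$, then $\kappa=1$. If $t\notin T_x$ and $\kappa>0$, there is an infinite chain with
$$V_j=v_{n_j},\qquad f_j=\varepsilon_{n_j}\ge\frac{q_{n_j}}{2q_{n_j+1}},\qquad|l_{j+1}|\asymp f_jq_{n_j+1}.$$

*Proof.* Every lift satisfies $\Lambda(v_n)=q_n(x+k-lt)+l(q_nt-p_n)$. If $t\in T_x$, this gives $\varepsilon_n\ll1/q_{n+1}$, so $\kappa=1$. If $t\notin T_x$, no lift is bounded on the $v_n$. In that case $\Lambda^{(n+1)}\ne\Lambda^{(n)}$ for infinitely many $n$.

Assume also $\kappa>0$. Enumerate these indices as $n_1<n_2<\cdots$, starting so late that $\varepsilon_n\le\frac14$ for $n\ge n_1-1$. Put $\Lambda_j=\Lambda^{(n_j)}$ and $V_j=v_{n_j}$. By (5), $|l_j|\le Q_j/2$.

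Let $n=n_j$, and let $a_{n+1}$ be the partial quotient. The integer form $\Lambda_{j+1}-\Lambda_j=\Lambda^{(n+1)}-\Lambda^{(n)}$ vanishes at $v_n$. Its value at $v_{n+1}$ is the nonzero integer $c=e_{n+1}-a_{n+1}e_n-e_{n-1}$. Hence $W_{j+1}=W_j\pm cV_j$. Finally $\big||c|-a_{n+1}\varepsilon_n\big|\le\frac12$, so $|c|\asymp a_{n+1}\varepsilon_n\ge\frac12$. This gives the remaining assertions. ∎

**Lemma 8.** Suppose an infinite chain has $0<f_{j+1}\le f_j$, $Q_{j+1}\ge8Q_j$ and $f_j=|l_{j+1}|^{-u+o(1)}$, where $0<u<\infty$. Then $t=\lim t_j$ exists, is irrational, and has $\kappa=u/(1+u)$.

*Proof.* Put $g_j=f_j/(Q_j|l_{j+1}|)$. Then $g_{j+1}\le g_j/8$, and (6) gives $|t_{j+2}-t_{j+1}|\le g_j/4$. So $t$ exists and $|t-t_{j+1}|\le2g_j/7$. Consequently
$$0<|t-P_j/Q_j|\asymp g_j=o(Q_j^{-2}).$$
Thus $t$ is irrational. By Legendre's theorem, for large $j$ we have $V_j=v_{n_j}$, with $q_{n_j+1}\asymp|l_{j+1}|/f_j$ and $\varepsilon_{n_j}=f_j$. Apply Lemma 6. ∎

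## 4. Proof of Theorem 2

Put $\beta=\liminf_{h\to0}\log\Omega(t,h)/\log h$. We first show that $\beta$ has the values stated in the theorem, and then that it equals the Hölder exponent.

**Rational points.** Let $t=p/q$ and $h\le q^{-2}$. Proposition 5 applies with $v=(p,q)$, $0\le q'\le q$, and $\lambda=qh$. The last factor of $K$ is bounded below as $h\to0$. So $\Omega\asymp h^{1/2}$ if $\delta(v)=0$, and $\Omega\asymp h^{3/2}$ otherwise.

**Irrational points with $\kappa=0$.** Put $M_n=\min(q_{n+1}/q_n,\delta_n^{-2})=q_n^{\tau_n-2}$, so that $\tau=\limsup\tau_n$. In Theorem 1 we have $1\le Y\le q_{n+1}/q_n$ and $h\le1/(q_n^2Y)$. Hence, for $\frac12\le\gamma\le\frac34$,
$$\frac{\Omega}{h^\gamma}\ll q_n^{2\gamma-3/2}\frac{Y^{\gamma-1/2}}{1+\delta_n^2Y}\le q_n^{2\gamma-3/2}M_n^{\gamma-1/2}=q_n^{\tau_n(\gamma-1/2)-1/2}.$$
Therefore $\beta\ge\frac12+\frac1{2\tau}$.

If $\tau>2$, take a subsequence with $\tau_n\to\tau$. Along it $\varepsilon_n\to\frac12$. At $h=q_n^{-\tau_n}$ we have $Y=M_n$ and $\Omega\asymp(h/q_n)^{1/2}$, which proves equality.

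For every irrational $t$, taking $h=q_{n+1}^{-2}$ gives $\Omega\gg h^{3/4}\varepsilon_n$. Thus
$$\beta\le\tfrac34+\tfrac\kappa2.\tag{7}$$
This proves equality when $\tau=2$ and $\kappa=0$.

**Irrational points with $\kappa>0$.** We must show that $\beta=\Psi(\kappa)$, where $\Psi(\kappa)=\min\big(\frac3{4-2\kappa},\frac34+\frac\kappa2\big)$. Now $\delta_n\to\frac12$, so Theorem 1 becomes
$$\Omega\asymp\lambda^{3/2}\min(1,\varepsilon_nY+\varepsilon_{n'}),\qquad\lambda:=(h/Y)^{1/2}=\max(q_nh,1/q_{n+1}).$$

Let $0<\kappa'<\kappa$, $\gamma=\Psi(\kappa')$ and $\theta=\min(1,\gamma)$. Then $s:=2\gamma-\frac32=\theta\kappa'$, and $s\le\gamma$. For large $n$ we have $\varepsilon_n\le q_{n+1}^{-\kappa'}$, and
$$\Omega/h^\gamma\ll\lambda^{-s}Y^{\theta-\gamma}\varepsilon_n^\theta+\lambda^{-s}Y^{-\gamma}\varepsilon_{n'}.$$
Since $\lambda\ge1/q_{n+1}$, the first term is at most 1, and so is the second when $n'=n+1$. When $n'=n-1$ we have $\lambda=1/(q_nY)$, and the second term is $q_n^sY^{s-\gamma}\varepsilon_{n-1}\le1$. Hence $\beta\ge\Psi(\kappa)$.

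By (7), it remains to prove $\beta\le3/(4-2\kappa)$ when $\kappa<\frac12$. Lemmas 6 and 7 give infinitely many $n$ with
$$\varepsilon_n=q_{n+1}^{-\kappa+o(1)},\qquad 1\le\frac1{2\varepsilon_n}\le \frac{q_{n+1}}{q_n}.$$
At $h=1/(2\varepsilon_nq_{n+1}^2)$ we have $Y=1/(2\varepsilon_n)$. So $\Omega\asymp q_{n+1}^{-3/2}=h^{3/(4-2\kappa)+o(1)}$, as required.

**Polynomials and real parts.** The exponent of $F$ is at least $\beta$, and at most that of $\operatorname{Re}(\omega F)$. Suppose the latter exceeds $\beta$. Choose $\gamma$ strictly between these two numbers, with $\gamma<2$, and with $\gamma<1$ if $\beta<1$.

The function $g(s)=\operatorname{Re}(\omega(F(s)-s))$ is bounded. So $|g(s)-P(s)|\ll|s-t|^\gamma$ on all of $\mathbb R$, for some polynomial $P$ of degree less than $\gamma$. With $y=\operatorname{Im}z>0$, Cauchy's formula gives
$$\omega F''(z)=\frac2{\pi i}\int_{\mathbb R}\frac{g(s)-P(s)}{(s-z)^3}\,ds\ll\frac{|z-t|^\gamma}{y^2}.$$
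Put $c=\lim_{y\to0}F'(t+iy)$ if $\gamma>1$, and $c=0$ if $\gamma<1$. Integrating vertically gives $F'(t+ir)-c\ll r^{\gamma-1}$. Integrating from $t+ir$ horizontally and then vertically gives
$$|F'(z)-c|\ll r^\gamma/y\qquad(|\operatorname{Re}z-t|\le r,\ 0<y\le r\le1).\tag{8}$$

For small $r=|s|$, integrate $F'-c$ along the path $t\to t+ir\to t+s+ir\to t+s$. Use (8) above height $r^4$, and the trivial bound $F'\ll y^{-1/2}$ below it. This yields
$$F(t+s)-F(t)=cs+O\big(|s|^\gamma\log(1/|s|)\big).$$
If $c=0$, this contradicts $\gamma>\beta$. If $c\ne0$, then $\gamma>1$ and $\beta=1$. In that case $t$ is irrational, $\varepsilon_n\to0$, and by (8), $F'$ has nontangential limit $c$ at $t$.

To exclude this, use (1) with $v=v_n$ and $v'=\pm v_{n-1}$. Let $z_{n,T}$ be the point where $w=iT$, for $T\ge1$. From $qw-q'=-1/v(z)$ we get $|v(z_{n,T})|\asymp1/(Tq_n)$. So $\operatorname{Im}z_{n,T}\asymp1/(Tq_n^2)$ and $|z_{n,T}-t|\ll q_n^{-2}$, and $z_{n,T}\to t$ nontangentially for fixed $T$. By (1) and (2),
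$$1=\lim_{n\to\infty}\frac{|F'(z_{n,T})|}{|F'(z_{n,1})|}\ll T^{3/2}e^{-\pi T/4},$$
with an absolute constant. This is false for large $T$. ∎

## 5. Proof of Theorem 3

Since $x$ is irrational, every rational $t$ has exponent $\frac32$. Points of $T_x$ are irrational and have exponent $\frac54$ by Lemma 7.

**The exponent $3/4$.** For almost every $t$ we have $\log q_{n+1}/\log q_n\to1$ and $t\notin T_x$. Then $\tau=2$, and Lemma 7 forces $\kappa=0$. Hence $d_x(\frac34)=1$.

**Exponents above $3/4$.** Let $t\notin T_x$ be irrational with $\kappa>0$. If $s>\sigma$, then $2\varepsilon_n\ge\|2q_nx\|\gg q_n^{1-s}$. At the indices of Lemma 7 we also have $q_n\le2\varepsilon_nq_{n+1}$, so $\varepsilon_n\gg q_{n+1}^{-1+1/s}$. Therefore $\kappa\le1-1/\sigma$.

Conversely, let $0<u\le\sigma-1$ with $u$ finite. We build a chain inductively from any $W_1$. The number $t_j$ has irrationality exponent $\sigma$. So we can choose a primitive $V_j$, with $Q_j$ as large as we like, such that $0<f_j\le Q_j^{-u(1-1/(2j))}$. Take $c_j=\lceil f_j^{-1/u}/Q_j\rceil$. Then
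$$|l_{j+1}|\asymp\max(Q_j,f_j^{-1/u})=f_j^{-1/u+o(1)}.$$
Lemma 8 gives a point with $\kappa=u/(1+u)$. By Theorem 2, this proves (a) for exponents above $\frac34$.

**Exponents below $3/4$.** These occur exactly when $\tau>2$, since $\tau>2$ implies $\kappa=0$. For $\mu>2$ consider the inequalities
$$|t-p/q|\le q^{-\mu},\qquad\delta(p,q)\le q^{1-\mu/2}.\tag{9}$$
If $\tau>\mu$, they have infinitely many reduced solutions. Conversely, infinitely many reduced solutions imply that $t$ is irrational and, by Legendre's theorem, that $\tau\ge\mu$. Since $\|2qx\|\le2\delta(p,q)$, we get $\tau\le2\sigma$. Put
$$\nu(\mu)=\max\Big(2-\frac\mu2,\ 1-\frac\mu{2\sigma}\Big),\qquad D(\mu)=\frac{1+\nu(\mu)}\mu .$$
The function $D$ is continuous and strictly decreasing. Part (b) amounts to $\dim_H\{\tau=\tau_0\}=D(\tau_0)$ for $2<\tau_0\le2\sigma$, with $D(\infty)=0$ when $\sigma=\infty$.

*Upper bound.* Let $2<\mu<2\sigma$. Denominators $q\in[Q,2Q]$ in (9) give integer points $(q,m)$ in the parallelogram
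$$|q|\le2Q,\qquad|2qx-m|\le\eta:=2Q^{1-\mu/2}.$$
If its integer points span the plane, Pick's theorem bounds their number by $O(Q\eta)=O(Q^{2-\mu/2})$. Otherwise they are multiples of one vector $(q_0,m_0)$, and we may assume $q_0\ge1$. For any $s>\sigma$, the number of positive multiples is
$$\ll\min(Q/q_0,\eta q_0^{s-1})\le Q^{1-1/s}\eta^{1/s}\ll Q^{1-\mu/(2s)}.$$
For $\sigma=\infty$ use the trivial bound $O(Q)$.

So there are at most $Q^{\nu(\mu)+o(1)}$ denominators. Each gives $O(Q)$ intervals of length $O(Q^{-\mu})$ per unit interval. Hence
$$\dim_H\{\tau>\mu\}\le D(\mu).\tag{10}$$
Letting $\mu\uparrow\tau_0$ gives the upper bound.

*Lower bound.* For $2<\mu<2\sigma$, let $A_\mu$ be the set of positive even $q$ with $\|qx\|\le q^{1-\mu/2}$. For even $q$ we have $\delta(p,q)=\|qx\|$. There are two sources of elements of $A_\mu$.

- If $\mu<4$, some arc of length $Q^{1-\mu/2}$ contains $\gg Q^{2-\mu/2}$ of the points $2jx \bmod 1$ with $0\le j\le Q/2$. Taking differences gives $\gg Q^{2-\mu/2}$ elements of $A_\mu$ up to $Q$.
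- If $\mu/2<s<\sigma$, infinitely many $b$ satisfy $\|bx\|\le b^{1-s}$. All multiples of $2b$ up to $Q=b^{2s/\mu}$ lie in $A_\mu$, and there are $\gg Q^{1-\mu/(2s)}$ of them.

Since $\varphi(q)=q^{1-o(1)}$, it follows that $\sum_{q\in A_\mu}\varphi(q)q^{-\mu d}=\infty$ whenever $0<d<D(\mu)$.

Let $\tau_0$ be finite, $d=D(\tau_0)$, and $2<\mu_j\uparrow\tau_0$ strictly. Choose disjoint finite sets $A_j'\subset A_{\mu_j}$ with $\sum_{q\in A'_j}\varphi(q)q^{-\mu_jd}\ge1$. Put $\psi(q)=q^{-\mu_j}$ on $A_j'$, and $\psi=0$ elsewhere. By (DS), $\mathcal H^d\{\tau\ge\tau_0\}>0$. By (10) and $\tau\le2\sigma$, we have $\mathcal H^d\{\tau>\tau_0\}=0$. Hence $\dim_H\{\tau=\tau_0\}=d$.

Finally let $\sigma=\infty$. Every $A_\mu$ is infinite, and reduced fractions with denominator $q$ become dense as $q\to\infty$. So $\{\tau=\infty\}$ contains a dense $G_\delta$ set and is nonempty. It has dimension 0 by (10). This proves (b) and the rest of (a). ∎

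## 6. Proof of Theorem 4

Almost every $x$ has $\sigma=2$. If $\alpha=3/(4-2\kappa)$, then $\kappa/(1-\kappa)=(4\alpha-3)/(3-2\alpha)$. By Theorems 2 and 3, it remains to prove that for almost every $x$,
$$\dim_H\{t:\kappa=u/(1+u)\}=\Delta(u)\qquad\text{for all }0<u\le1.\tag{11}$$

### 6.1. Counting chains

A *type* of length $j$ is a pair of nondecreasing sequences of nonnegative integers $(B_i)_{i\le j}$, $(E_i)_{i\le j}$. Its *height* is $H=B_j+E_j$, and we write $S_i=E_1+\dots+E_i$. Call it *admissible* if $j\le\sqrt H$. There are $2^{O(\sqrt H\log (2H))}$ admissible types of height $H$.

A chain $W_1,V_1,\dots,W_j,V_j$ *has this type at* $x$ if $2^{B_i}\le Q_i<2^{B_i+1}$ and $f_i\le2^{-E_i}$ for all $i\le j$.

**Lemma 9.** For almost every $x$, for every $W_1$ and every admissible type, the number of chains starting at $W_1$ which have that type at $x$ is $\ll_{x,W_1}2^{B_j-S_j+H^{2/3}}$.

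*Proof.* Fix $W_1$ and restrict $x$ to a unit interval $I$. The type conditions imply
$$|x-x_i|\le r_i:=2^{-B_i-E_i},\qquad x_i:=l_i\frac{P_i}{Q_i}-k_i=l_{i+1}\frac{P_i}{Q_i}-k_{i+1}.$$
We count the chains which have the given type at some $x\in I$. There are $O(2^{2B_1})$ choices of $V_1$. Suppose the chain is known up to $V_i$, and fix $c_i$. The inequality $|x_{i+1}-x_i|\le2r_i$ gives
$$0<|P_{i+1}Q_i-P_iQ_{i+1}|\le8r_i2^{B_{i+1}}/|c_i|.$$
Each value of this determinant fixes $Q_{i+1}$ modulo $Q_i$, and so allows $O(2^{B_{i+1}-B_i})$ vectors $V_{i+1}$. Summing over $1\le|c_i|\le2^{H+1}$ gives $O(H2^{2B_{i+1}-2B_i-E_i})$ extensions.

There are therefore at most $(CH)^j2^{2B_j-S_{j-1}}$ such chains. Each has the given type on a set of $x$ of measure at most $2r_j$. So the integral over $I$ of the number of chains of this type is at most $2(CH)^j2^{B_j-S_j}$.

By Markov's inequality, the number exceeds $2^{B_j-S_j+H^{2/3}}$ on a set of measure at most $2(CH)^{\sqrt H}2^{-H^{2/3}}$. This is summable over admissible types. Apply the Borel–Cantelli lemma, and absorb the finitely many exceptional types in the constant. There are only countably many $W_1$ and $I$ to consider. ∎

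Fix from now on an $x$ with $\sigma=2$ satisfying Lemma 9. This choice does not depend on $u$. In both halves of the proof, $L_j$ will satisfy $|l_j|\asymp2^{L_j}$, and we write
$$R_j=L_j+B_j+E_j,\qquad R_j'=L_{j+1}+B_j+E_j .$$

### 6.2. The upper bound

By continuity of $\Delta$, it suffices to show that $\dim_H\{\kappa>u/(1+u)\}\le D$ whenever $0<u<1$ and $\Delta(u)<D<1$. We may ignore the countable set $T_x$.

For $t$ in this set, take the chain of Lemma 7. Since $q_{n_j+1}\asymp|l_{j+1}|/f_j$, after deleting initial terms we have $f_j\le|l_{j+1}|^{-u}$ and $|l_j|\ge1$ for all $j$. Put
$$B_j=\lfloor\log_2Q_j\rfloor,\qquad E_j=\lfloor u\log_2|l_{j+1}|\rfloor,\qquad L_{j+1}=E_j/u .$$
We have $Q_{j+1}\ge q_{n_j+1}\gg Q_j^{1+u}$. So all sufficiently long initial segments have admissible types.

**Claim.** For infinitely many $j$, at least one of the following holds:
$$\text{(I)}\quad L_j-S_{j-1}\le DR_j,\qquad\qquad\text{(II)}\quad B_j-S_j\le DR_j'.$$

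Suppose both fail for all large $j$. Put $A=1-D$ and $G=\sqrt{D^2+2Du}$. Then
$$DB_j<AL_j-S_{j-1}-DE_j,\qquad AB_j>S_j+D(L_{j+1}+E_j).$$
Eliminating $B_j$ and using $E_j=uL_{j+1}$ gives $A^2L_j>S_{j-1}+G^2L_{j+1}$. In terms of $\rho_j=S_j/S_{j-1}\ge1$, this says
$$A^2(1-1/\rho_{j-1})>u+G^2(\rho_j-1).$$
Hence $\bar\rho=\limsup\rho_j$ is finite, and $u\le(\bar\rho-1)(A^2/\bar\rho-G^2)$. This forces $A>G$ and, by the arithmetic–geometric mean inequality, $u\le(A-G)^2$. Squaring $G\le1-D-\sqrt u$ gives $D\le\Delta(u)$. This contradiction proves the claim.

By Lemma 7 and (6),
$$|t-t_j|\ll2^{-R_j},\qquad|t-P_j/Q_j|\ll2^{-R_j'}.$$
Fix $W_1$ and a type of length $j$ which is admissible together with its truncation to length $j-1$. By Lemma 9 there are $O(2^{B_j-S_j+H^{2/3}})$ possible points $P_j/Q_j$. Applying the lemma to the truncation, and using $1\le|c_{j-1}|\ll2^{L_j-B_{j-1}}$, there are $O(2^{L_j-S_{j-1}+H^{2/3}})$ possible points $t_j$.

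For types satisfying (I), take the above intervals around the points $t_j$. For types satisfying (II), take those around the points $P_j/Q_j$. Every $t$ whose chain starts at $W_1$ lies in infinitely many of these intervals. Since $R_j,R_j'\ge H$, for $D'>D$ the sum of the $D'$-th powers of their lengths is
$$\ll\sum_H2^{O(H^{2/3})-(D'-D)H}<\infty .$$
Taking the countable union over $W_1$ proves the upper bound in (11). For $u=1$ the set is nonempty by Theorem 3(a), so that case is complete.

### 6.3. The lower bound

Let $0<u<1$ and put
$$r=\sqrt u,\qquad m=1-r+r^2,\qquad\rho=\frac{1+r^2}{(1-r)(1-r+2r^2)},\qquad D=\Delta(u).$$
Then $m<1$ and $(m-u)\rho=(1-r)\rho>1$. Substitution shows that $s:=u\rho/(\rho-1)$ equals $r(1-D)$, and that
$$1-s=D\big(1+(m+u)\rho\big),\qquad m-s=D(1+m+u).\tag{12}$$

Let $N$ be large and $X_j=N\rho^j$. Until $N$ is fixed below, constants do not depend on it. Put $L_1=-1$ and, for $j\ge1$,
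$$L_{j+1}=\lfloor X_{j+1}\rfloor,\qquad B_j=\lfloor mX_{j+1}\rfloor,\qquad E_j=\lfloor uX_{j+1}\rfloor .$$
The integers $\Gamma_j=B_j-E_j-L_j$ and $C_j=L_{j+1}-B_j$ are positive and comparable to $X_j$. Since $S_j\le sX_{j+1}$, (12) gives, for $j\ge2$,
$$L_j-S_{j-1}\ge DR_j-O(1),\qquad B_j-S_j\ge DR_j'-O(1).\tag{13}$$

**A tree of chains.** The root is $W_1=(\frac12,\frac12)$. A node of level $j$ will be a chain ending at $W_j$, with $2^{L_j}\le l_j\le2^{L_j+2}$. Attach to it the lattice
$$\big\{\big(2^{-B_j}q,\ 2^{E_j}\Lambda_j(p,q)\big):(p,q)\in\mathbb Z^2\big\}.$$
Its covolume $\mathcal V$ lies in $[2^{-\Gamma_j},2^{2-\Gamma_j}]$. Let $\lambda\ll\sqrt{\mathcal V}$ be the length of its shortest nonzero vector. Call the node *bad* if $\lambda<2^{-2\Gamma_j/3}$, and *good* otherwise. Bad nodes have no children.

Consider the box $[1,2)\times[\frac12,1]$. The dilate of the lattice by an integer $d\geq1$ has $1/(2d^2\mathcal V)+O(1+1/(d\lambda))$ points in it, and none if $d>3/\lambda$. By Möbius inversion, the number of primitive lattice points in the box is
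$$\frac3{\pi^2\mathcal V}+O\Big(\frac\lambda{\mathcal V}+\frac1\lambda\log\frac1\lambda\Big).$$
For a good node and large $N$, this is at least $2^{\Gamma_j-4}$. Choose exactly $2^{\Gamma_j-4}$ of the corresponding vectors $V_j$. They satisfy
$$2^{B_j}\le Q_j<2^{B_j+1},\qquad2^{-E_j-1}\le f_j\le2^{-E_j}.$$
For each of them take all integers $c_j\in[2^{C_j},2^{C_j+1})$. The resulting chains are the children, and they satisfy $2^{L_{j+1}}\le l_{j+1}\le2^{L_{j+1}+2}$. By Lemma 8, each infinite branch gives a point with $\kappa=u/(1+u)$.

**Few nodes are bad.** A bad node of level $j$ has a primitive $v=(p,q)$ with
$$0\le q<2^{B_j-2\Gamma_j/3},\qquad|\Lambda_j(v)|<2^{-E_j-2\Gamma_j/3}.$$
For $j=1$ this gives $1\le q\le2^{B_1}$ and $q\|2qx\|\le2^{-\Gamma_1/3}$. That is impossible for large $N$, because $\sigma=2$ and $\Gamma_1\asymp B_1$. So the root is good.

For $j\ge2$ we have $|\Lambda_j(v)|<f_{j-1}\le\frac14$, so $v\ne\pm V_{j-1}$. By (5),
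$$l_j\le f_{j-1}(q+Q_{j-1})\le(q+l_j)/4 .$$
Thus $q\ge3l_j>Q_{j-1}$, and appending $v$ to the node gives a chain. This chain has an admissible type of height $\asymp X_j$. Its entries are $(B_i,E_i)$ for $i<j$, followed by $(\lfloor\log_2q\rfloor,\lfloor E_j+2\Gamma_j/3\rfloor)$. Summing Lemma 9 over the values of $\lfloor\log_2q\rfloor$, the number of bad nodes of level $j$ is
$$\ll2^{L_j-S_{j-1}-\Gamma_j/3+O(X_j^{2/3})}.$$

Now walk down the tree, choosing $V_j$ and then $c_j$ uniformly at each step. A given node of level $j$ is visited with probability
$$\prod_{i<j}2^{4-\Gamma_i-C_i}=2^{-(L_j-S_{j-1})+O(j)}.$$
The probability of ever meeting a bad node is therefore $\ll\sum_j2^{-\Gamma_j/3+O(j+X_j^{2/3})}$. Fix $N$ so large that this probability is less than $\frac12$, and that the intervals below are nested and separated as stated. Restricting the law of the walk to infinite branches and passing to limit points gives a nonzero measure $\mathfrak m$ on $\{\kappa=u/(1+u)\}$.

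**The dimension of $\mathfrak m$.** Let $I_j$ be the closed interval with centre $t_j$ and radius $2^{1-R_j}$. Let $I'_j$ be the one with centre $P_j/Q_j$ and radius $2^{1-R_j'}$. By (6), $I_j\supset I_j'\supset I_{j+1}$.

- The $2^{\Gamma_j-4}$ children $I_j'$ of $I_j$ have centres separated by $\gg2^{-2B_j}=2^{-R_j-\Gamma_j}$.
- By (6), the $2^{C_j}$ children $I_{j+1}$ of $I_j'$ have centres separated by $\gg2^{-E_j-2L_{j+1}}=2^{-R_j'-C_j}$.

These separations exceed the lengths of the children by factors $\gg2^{C_j}$ and $\gg2^{\Gamma_{j+1}}$ respectively. So if an interval $I$ of the construction has $n$ children, they are disjoint, with gaps $\gg|I|/n$.

Let $\mathbb P(I)$ be the probability that the walk visits $I$. We have
$$\mathbb P(I_j)=2^{-(L_j-S_{j-1})+O(j)},\qquad \mathbb P(I_j')=2^{-(B_j-S_j)+O(j)}.$$
By (13), $\mathbb P(I)\ll|I|^{D'}$ for each fixed $0<D'<D$. In particular $\mathfrak m$ has no atoms.

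Let $J$ be any interval with $\mathfrak m(J)>0$, and let $I$ be the smallest interval of the construction containing all limit points in $J$. Then $J$ meets at least two of the $n$ children of $I$, and hence meets $O(n|J|/|I|)$ of them. Each has mass at most $\mathbb P(I)/n$. Therefore
$$\mathfrak m(J)\ll\mathbb P(I)\min(1,|J|/|I|)\ll|J|^{D'}.$$
The mass distribution principle gives dimension at least $D'$. Letting $D'\uparrow D$ proves (11), and with it Theorem 4. ∎
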